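\documentclass[11pt,twoside]{amsart}
\calclayout
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Verp}{\mathsf{Ver}_p}
\newcommand{\balp}{\boldsymbol\alpha}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\ttL}{\mathtt{L}}
\newcommand{\ttB}{\mathtt{B}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\og}{\ov{\fg}}
\newcommand{\D}{\varDelta}

\numberwithin{equation}{section}
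\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Root strings and semisimplification]{Root strings and the semisimplification of contragredient Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angiono, Plavnik and Sanmarco determined the structure of the Lie algebra in the Verlinde category attached to a finite-dimensional contragredient Lie algebra and a Chevalley generator. We give a short proof of their theorem, based on root strings, that uses no classification and no lists of roots. It shows that their hypothesis on good roots is automatic in characteristic $p\geq 5$. In characteristic $3$ their assertion on the root system needs a correction, and we prove a formula that holds for every odd $p$.
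\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic zero, Deligne's theorem \cite{Del} reduces symmetric tensor categories of moderate growth to supergroups. In characteristic $p$, the place of super vector spaces is taken by the Verlinde category $\Verp$, at least for fusion categories \cite{Ost} and, more generally, for Frobenius exact ones \cite{CEO}. This has created a demand for Lie algebras in $\Verp$. One can be obtained from any ordinary Lie algebra with a derivation $\partial$ such that $\partial^p=0$, by applying the semisimplification functor $\sfS$. Kannan \cite{Kan} used this procedure to construct exceptional Lie superalgebras in characteristics $3$ and $5$.

\medbreak
Angiono, Plavnik and Sanmarco \cite{APS} treated the case of a finite-dimensional contragredient Lie algebra $\fg$ with the derivation $\ad e_i$. Their main theorem \cite[\S 4.2]{APS} provides $\sfS(\fg,e_i)$ with a lattice grading, simple root components, a triangular decomposition and an invariant form. When the roots are \emph{$i$-good}, it also gives generators and identifies the root system with a parabolic restriction in the sense of \cite{CL}. The proof rests on the classification of the algebras $\fg$ \cite{WK,Sk,BGL}. Root strings are inspected in rank two, triples of strings are listed in rank three, a bracket is computed for each triple, and the projected roots are examined type by type. The theory has since been extended to arbitrary symmetric tensor categories \cite{APS2,ACEOPS}, but we know of no other proof of this theorem.

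\medbreak
Here we prove it from the definition of $\fg$, the construction of the invariant form for a symmetrizable matrix, and the formal properties of $\sfS$. There are two main points. First, the bracket of two strings is generated by a single root vector, the bracket of the top of one with the bottom of the other. It follows by induction that each string is one Jordan block. Second, the invariant form lets us permute the three strings involved in a bracket, so that we only need to multiply the two shortest ones. Their tensor product turns out to be a semisimple $\fsl_2$-module. Hence the bracket splits and survives semisimplification, and no structure constant has to be computed.

The result is Theorem \ref{thm:main}, whose five parts correspond to those in \cite{APS}; we refer throughout to the arXiv version of that paper. Parts (i)--(iv) are proved in full generality. For $p\geq5$ we obtain (iv) and (v) with no hypothesis on the roots. For $p=3$, part (v) is false as stated in \cite{APS}, see Example \ref{ex:counter}, and our formula says exactly which roots of the restriction are lost.

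\medbreak
Several ingredients are borrowed. Lemma \ref{lem:blocks} and Proposition \ref{prop:bracket} are modular analogues, for a Levi factor of semisimple rank one, of results of Kostant \cite[Theorems 1.9 and 2.3]{Kos}. The reflections in Lemma \ref{lem:base} are those of \cite{Sk,BGL,AA}, and that lemma is a version of \cite[Theorem 2.4]{CH}. Bounding a string by using that twice a root is not a root is a classical device, see \cite[Chapter IV]{Jac} and \cite{MS}. The self-duality argument in Lemma \ref{lem:form}, the cyclicity of the tensor product of a highest and a lowest weight vector, and Lemma \ref{lem:CG} are standard. We include proofs of these facts.

\medbreak
In \S\ref{sec:contragredient} we study the root strings of $\fg$. In \S\ref{sec:verp} we collect what is needed about $\Verp$ and $\fsl_2$. The theorem is stated and proved in \S\ref{sec:ss}, which ends with the examples in characteristic $3$.

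\section{Contragredient Lie algebras}\label{sec:contragredient}

\subsection{Conventions}
The field $\bk$ is algebraically closed of characteristic $p>2$. This restriction is implicit in the hypothesis $a_{ii}=2$ of \cite{APS}: when $a_{ii}\neq0$ we have $(\ad e_i)^2f_i\ne0$, so the construction is not available for $p=2$. We write $\bN=\{1,2,\dots\}$, $\bN_0=\bN\cup\{0\}$ and $\bI=\{1,\dots,\theta\}$, and $(\alpha_j)_{j\in\bI}$ is the standard basis of $\bZ^\theta$.

As in \cite{APS}, let $A=(a_{jk})\in\bk^{\bI\times\bI}$ be such that $a_{jk}=0$ if and only if $a_{kj}=0$. Take a space $\fh$ of dimension $2\theta-\rk A$ with basis $(h_j)_{1\le j\le\dim\fh}$, and linearly independent $\xi_1,\dots,\xi_\theta\in\fh^*$ with $\xi_k(h_j)=a_{jk}$ for $j,k\in\bI$. Consider the Lie algebra generated by $\fh$ and $e_j,f_j$, $j\in\bI$, with relations
\begin{align*}
[\fh,\fh]&=0, & [h,e_j]&=\xi_j(h)e_j, & [h,f_j]&=-\xi_j(h)f_j, & [e_j,f_k]&=\delta_{jk}h_j,
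\end{align*}
graded by $\deg e_j=\alpha_j=-\deg f_j$. Its quotient by the largest graded ideal meeting $\fh$ trivially is the \emph{contragredient Lie algebra} $\fg=\fg(A)$. \emph{We always assume that $\dim\fg<\infty$.}

We use the usual consequences of the definition \cite[Chapter 1]{Kac}. We have $\fg=\fn_-\oplus\fh\oplus\fn_+$, where $\fn_+$ and $\fn_-$ are generated by the $e_j$ and by the $f_j$. No non-zero element of $\fn_+$ commutes with every $f_j$, and symmetrically for $\fn_-$. The Chevalley involution $\omega$ exchanges $\fg_\beta$ and $\fg_{-\beta}$. If $\beta=\sum b_j\alpha_j$, then $\fh$ acts on $\fg_\beta$ by $\xi_\beta=\sum b_j\xi_j$. The set of roots is $\D=\{\beta\in\bZ^\theta-\{0\}:\fg_\beta\ne0\}$, and $\D_+=\D\cap\bN_0^\theta$.

\subsection{The invariant form}

\begin{lemma}\label{lem:form}
There is a non-degenerate invariant symmetric form $(-,-)$ on $\fg$ such that $(\fg_\alpha,\fg_\beta)=0$ whenever $\alpha+\beta\neq0$.
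\end{lemma}

\begin{proof}
Such a form exists as soon as there are $d_j\in\bk^\times$ with $a_{jk}d_k=a_{kj}d_j$ for all $j,k\in\bI$. This is \cite[Theorem 2.2]{Kac}, whose proof is valid over any field; see also \cite{BKLS,APS2}. To find the $d_j$, we may assume that $A$ is indecomposable and $\theta\geq2$.

Let $\fg'=[\fg,\fg]$, $\fc=\fg'\cap\bigcap_j\ker\xi_j$ and $M=\fg'/\fc$. A non-zero graded $\fg$-submodule of $M$ contains some $e_j$ or $f_j$, by the property of $\fn_\pm$ recalled above and the definition of $\fc$. It then contains $h_j$, hence $e_k$ and $f_k$ whenever $a_{jk}\neq0$, and so it equals $M$. Thus $M$ and $M^*$ are finite-dimensional simple graded modules. Thanks to $\omega$, the same degrees occur in both. If $\rho$ is such a degree of maximal height, both are the simple graded quotient of the Verma module generated in degree $\rho$ with weight $\xi_\rho$. Hence $M$ has a non-degenerate invariant form $\langle-,-\rangle$ of degree $0$. Now $d_j=\langle e_j,f_j\rangle\ne0$, and
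\[
a_{jk}d_k=\langle[h_j,e_k],f_k\rangle=\langle h_j,h_k\rangle=\langle e_j,[f_j,h_k]\rangle=a_{kj}d_j.\qedhere
\]
\end{proof}

Define $t_\alpha\in\fh$ by $(t_\alpha,h)=\xi_\alpha(h)$, and put
\[
(\alpha,\beta)=(t_\alpha,t_\beta)\in\bk,\qquad q(\alpha)=(\alpha,\alpha).
\]
By invariance, $[x,y]=(x,y)t_\alpha$ for $x\in\fg_\alpha$ and $y\in\fg_{-\alpha}$. Also, $[\fg_\alpha,\fg_\beta]\neq0$ if and only if $([\fg_\alpha,\fg_\beta],\fg_{-\alpha-\beta})\ne0$, if and only if $[\fg_\alpha,\fg_{-\alpha-\beta}]\neq0$. Applying $\omega$, we get
\begin{equation}\label{eq:back}
[\fg_\alpha,\fg_\beta]\neq0\iff[\fg_{-\alpha},\fg_{\alpha+\beta}]\neq0.
\end{equation}

\subsection{Bases}
A \emph{base} is a $\bZ$-basis $\Pi\subset\D$ of $\bZ^\theta$ such that no difference of two of its elements is a root, and the spaces $\fg_{\pm\gamma}$, $\gamma\in\Pi$, are one-dimensional and generate $\fg$ together with $\fh$. For instance, $\{\alpha_j:j\in\bI\}$ is a base. For any base, the Jacobi identity gives $\fg=\fn_-^\Pi\oplus\fh\oplus\fn_+^\Pi$, where $\fn^\Pi_\pm$ is generated by the $\fg_{\pm\gamma}$, $\gamma\in\Pi$. So $\D\subset\pm\bN_0\Pi$, and $\D\cap\bQ\gamma=\{\pm\gamma\}$ for $\gamma\in\Pi$.

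\begin{lemma}\label{lem:base}
Let $\alpha\in\D$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Some base contains $\alpha$. Hence $\dim\fg_\alpha=1$ and $\D\cap\bQ\alpha=\{\pm\alpha\}$.
\item If $\beta\in\D-\{\pm\alpha\}$, then some base contains $\alpha$ and a root $\gamma\ne\alpha$ with $\beta\in\bN_0\alpha+\bN\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be a base and $\delta\in\Pi$. For $\gamma\in\Pi-\{\delta\}$ and $k\ge0$, the space $\fg_{\gamma+k\delta}=(\ad\fg_\delta)^k\fg_\gamma$ has dimension at most one. Let $\gamma'$ be the last root of the form $\gamma+k\delta$. Then $\Pi'=\{-\delta\}\cup\{\gamma':\gamma\ne\delta\}$ is a base. Indeed, $\gamma'+\delta\notin\D$; a non-zero difference $\gamma_1'-\gamma_2'$ has $\Pi$-coordinates of both signs; and \eqref{eq:back} recovers $\fg_{\pm\gamma}$ from $\fg_{\pm\gamma'}$ and $\fg_{\mp\delta}$. The coordinate of a vector at $\gamma'$ equals its former coordinate at $\gamma$, so $\D\cap\bN_0\Pi'$ is obtained from $\D\cap\bN_0\Pi$ by replacing $\delta$ with $-\delta$.

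Choose a basis $v_1=\alpha,v_2,\dots,v_\theta$ of $\bQ^\theta$, and write $v\succ0$ if the last non-zero coordinate of $v$ is positive. Take a base $\Pi$ for which $\bN_0\Pi$ contains as many roots $\succ0$ as possible. By the first paragraph, all elements of $\Pi$ are $\succ0$, so every root $\succ0$ is a sum of elements of $\Pi$. A sum of vectors $\succ0$ lies in $\bQ v_1+\dots+\bQ v_k$ only if every summand does. For $k=1$, this shows that $\alpha$ is a positive multiple of an element of $\Pi$, so $\alpha\in\Pi$. For (b), choose $v_2=\beta$ and take $k=2$.
\end{proof}

\subsection{Root strings}
Let $\alpha\in\D$. The \emph{$\alpha$-string} through $\beta\in\D-\{\pm\alpha\}$ is the whole set $\D\cap(\beta+\bZ\alpha)$, ordered in the direction of $\alpha$. Its \emph{length} is its cardinality, and its \emph{span} is the sum of its root spaces. The root $\beta$ is \emph{interior} to the string if $\beta\pm\alpha\in\D$.

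\begin{proposition}\label{prop:strings}
Let $\alpha\in\D$, and let $x\in\fg_\alpha$, $y\in\fg_{-\alpha}$ be non-zero.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Every $\alpha$-string has the form $\delta,\delta+\alpha,\dots,\delta+(\ell-1)\alpha$, and $\ad x$, $\ad y$ are bijections between its consecutive root spaces. In particular, $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ if $\beta,\alpha+\beta\in\D$.
\item Let $X,Y$ be spans of $\alpha$-strings, $u$ the last root vector of $X$, and $v$ the first root vector of $Y$. Then $[X,Y]$ is generated by $[u,v]$ under $\ad x$ and $\ad y$.
\item If $\alpha\ne\gamma$ lie in a common base and the $\alpha$-string through $\gamma$ has odd length, then $n\gamma+\bZ\alpha$ contains no root for $n\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Make $\D-\{\pm\alpha\}$ into a graph by joining $\beta$ to $\beta+\alpha$ when $[x,\fg_\beta]\neq0$. Call the sum of the root spaces in a connected component a \emph{chain}. By \eqref{eq:back} and Lemma \ref{lem:base}(a), a chain is a module over $\bk y\oplus\fh\oplus\bk x$, in which $x$ and $y$ act bijectively between consecutive root spaces. So it is generated by any one of its root vectors.

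We first prove (b) for chains $X,Y$. Let $N\subset X\ot Y$ be the submodule generated by $u\ot v$. Since $x$ kills $u$, applying powers of $x$ gives $u\ot Y\subset N$. If $w\ot Y\subset N$, applying $y$ gives $[y,w]\ot Y\subset N$. Hence $N=X\ot Y$, and $[u,v]$ generates $[X,Y]$.

Now let $\alpha\neq\gamma$ lie in a base, and put $W_n=\bigoplus_k\fg_{n\gamma+k\alpha}$ for $n\geq1$. Then $W_1=\sum_k(\ad x)^k\fg_\gamma$ is a chain. The algebra $\bk x\oplus\bigoplus_nW_n$ is generated by $x$ and $\fg_\gamma$. The subalgebra generated by $W_1$ is stable under $\ad x$, so it equals $\bigoplus_nW_n$. Therefore
\[
W_{n+1}=[W_1,W_n].
\]
If $W_n$ is a chain, then $W_{n+1}$ is generated by one homogeneous vector, so it is a chain or zero. Thus every non-zero $W_n$ is a chain. By Lemma \ref{lem:base}(b), the span of any $\alpha$-string is such a $W_n$. This proves (a) and (b).

For (c), let $\dim W_1=2m+1$. Then $W_2$ is generated by a vector of degree $2(\gamma+m\alpha)$, which is twice a root. So $W_2=0$, and then $W_n=0$ for all $n\ge2$.
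\end{proof}

\begin{lemma}\label{lem:length}
Let $\alpha\in\D$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item If an $\alpha$-string has first root $\delta$ and length $\ell<p$, then $2(\delta,\alpha)=(1-\ell)q(\alpha)$.
\item If $\beta$ is interior to an $\alpha$-string, then $q(\beta)=q(\alpha)$.
\item Every $\alpha$-string has length at most $\min\{4,p\}$.
\item If $\beta,\alpha+\beta\in\D$, then two of the scalars $q(\alpha)$, $q(\beta)$, $q(\alpha+\beta)$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any $\alpha$-string, with first root $\delta$ and length $\ell$. Take $x\in\fg_\alpha$, $y\in\fg_{-\alpha}$ with $(x,y)=1$, and $0\ne v\in\fg_\delta$. Since $[x,y]=t_\alpha$ and $[y,v]=0$, we have
\[
[y,(\ad x)^nv]=-\sum_{k=0}^{n-1}(\delta+k\alpha,\alpha)\,(\ad x)^{n-1}v .
\]
So Proposition \ref{prop:strings}(a) gives
\begin{equation}\label{eq:length}
\ell=\min\big\{n\in\bN : n\big(2(\delta,\alpha)+(n-1)q(\alpha)\big)=0\text{ in }\bk\big\}.
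\end{equation}
This proves (a), and also that $\ell\le p$.

(b) The roots $\beta+\alpha$ and $\beta-\alpha$ have sum $2\beta$ and difference $2\alpha$, which are not roots. So the $(\beta+\alpha)$-string through $\beta-\alpha$ has length one, and (a) gives $(\beta-\alpha,\beta+\alpha)=0$.

(c) Suppose that $\ell\geq5$. By (b), the polynomial $q(\delta)+2k(\delta,\alpha)+k^2q(\alpha)$ takes the same value at $k=1,2,3$, so it is constant. Then $(\delta,\alpha)=0$, and \eqref{eq:length} gives $\ell=1$, a contradiction.

(d) If $\beta$ or $\alpha+\beta$ is interior to its $\alpha$-string, use (b). Otherwise the string is $\{\beta,\alpha+\beta\}$, and (a) gives $q(\alpha+\beta)=q(\beta)$.
\end{proof}

\section{Lie algebras in the Verlinde category}\label{sec:verp}

\subsection{The semisimplification functor}\label{subsec:functor}
Let $\Rep(\balp_p)$ be the symmetric tensor category of finite-dimensional modules over $\bk[t]/(t^p)$, with $t$ primitive. Write $L_n$ for the Jordan block of size $n\le p$. The semisimplification of this category is $\Verp$, see \cite{Ost,Kan}. It is semisimple, and it comes with a $\bk$-linear symmetric monoidal functor $\sfS\colon\Rep(\balp_p)\to\Verp$ such that $\ttL_n=\sfS(L_n)$ is simple for $1\le n<p$ and $\sfS(L_p)=0$.

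As in \cite[\S4]{APS}, Lie algebras in these categories are understood in the operadic sense of \cite{Et}: the bracket is antisymmetric and satisfies the Jacobi identity. A form on $X$ is non-degenerate if the induced map $X\to X^*$ is invertible. A linear symmetric monoidal functor preserves direct sums, duals and identities between morphisms. Hence $\sfS$ preserves graded Lie algebras, non-degenerate invariant symmetric forms, and split epimorphisms.

\subsection{Small tensor products for \texorpdfstring{$\fsl_2$}{sl2}}
Let $e,h,f$ be the standard basis of $\fsl_2$. For $1\le n\le p$, let $V(n)$ be the simple module with basis $v,ev,\dots,e^{n-1}v$, where $fv=0=e^nv$ and $hv=(1-n)v$.

\begin{lemma}\label{lem:CG}
If $a+b\le p+1$, then $V(a)\ot V(b)$ is a semisimple $\fsl_2$-module.
\end{lemma}

\begin{proof}
Assume that $a\le b$, and give degree $r+s$ to the basis vector $e^rv\ot e^sv'$. For $0\le k<a$, the component of degree $k$ has dimension $k+1$, so it contains some $w_k\ne0$ with $fw_k=0$. Its weight is $1-n_k$, where $n_k=a+b-1-2k\in\{1,\dots,p\}$. Since $fe^rw_k=r(n_k-r)e^{r-1}w_k$, the submodule $N_k$ generated by $w_k$ has dimension at least $n_k$, and $N_k\simeq V(n_k)$ in case of equality.

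The Casimir element $(h-1)^2+4ef$ acts on $N_k$ by $n_k^2$. These scalars are distinct in $\bk$, because the $n_k$ are distinct and of the same parity. So the sum of the $N_k$ is direct, and we conclude from $\sum_kn_k=ab$.
\end{proof}

\section{Semisimplification along a Chevalley generator}\label{sec:ss}

Fix $i\in\bI$ with $a_{ii}=2$, so that $S=\bk f_i\oplus\bk h_i\oplus\bk e_i\simeq\fsl_2$. Rescale the form so that $(e_i,f_i)=1$. Then $t_{\alpha_i}=h_i$ and $q(\alpha_i)=2$, and $h_i$ acts on $\fg_\beta$ by $(\beta,\alpha_i)$.

\subsection{The Lie algebra \texorpdfstring{$(\fg,e_i)$}{(g,ei)}}
Let $\pi\colon\bZ^\theta\to\bZ^{\theta-1}$ delete the $i$-th coordinate. For $\nu\in\bZ^{\theta-1}$, put
\[
M_\nu=\bigoplus_{\pi(\beta)=\nu}\fg_\beta,\qquad \ell(\nu)=\dim M_\nu=\ell(-\nu).
\]
The $M_\nu$ are $S$-submodules and form a grading of $\fg$. The form pairs $M_\nu$ perfectly with $M_{-\nu}$, and trivially with the other components.

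\begin{lemma}\label{lem:blocks}
Letting $t$ act by $\ad e_i$ makes $\fg$ a $\bZ^{\theta-1}$-graded Lie algebra $(\fg,e_i)$ in $\Rep(\balp_p)$. We have $M_0=S\oplus\ker\xi_i$, where $S\simeq L_3$ and $t$ kills $\ker\xi_i$. If $\nu\neq0$ and $M_\nu\ne0$, then $M_\nu\simeq L_{\ell(\nu)}$ and $\ell(\nu)\le\min\{4,p\}$. If in addition $\ell(\nu)<p$, then $M_\nu\simeq V(\ell(\nu))$ as an $S$-module.
\end{lemma}

\begin{proof}
The description of $M_0$ follows from $\D\cap\bZ\alpha_i=\{\pm\alpha_i\}$. Any other non-zero $M_\nu$ is the span of an $\alpha_i$-string, so Proposition \ref{prop:strings}(a) and Lemma \ref{lem:length}(a),(c) apply. In particular, the derivation $\ad e_i$ satisfies $(\ad e_i)^p=0$.
\end{proof}

\subsection{The Lie algebra \texorpdfstring{$\sfS(\fg,e_i)$}{S(g,ei)}}
Write $\og=\sfS(\fg,e_i)$ and $\og_\nu=\sfS(M_\nu)$. The non-zero degrees that occur in $\og$ form the set
\[
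\nabla^{\sfS}=\{\nu\in\bZ^{\theta-1}-\{0\}:0<\ell(\nu)<p\}.
\]
The functor $\sfS$ may annihilate a surjection. The key step is that this does not happen to the bracket.

\begin{proposition}\label{prop:bracket}
Let $\beta_1,\beta_2,\beta_1+\beta_2$ be roots whose images $\nu_1,\nu_2,\nu_1+\nu_2$ under $\pi$ lie in $\nabla^\sfS$. Then the bracket $\og_{\nu_1}\ot\og_{\nu_2}\to\og_{\nu_1+\nu_2}$ is an epimorphism.
\end{proposition}

\begin{proof}
Put $\beta_3=-\beta_1-\beta_2$ and $\nu_3=\pi(\beta_3)$. The target of the bracket is simple and perfectly paired with $\og_{\nu_3}$. So the claim says that $\sfS$ does not annihilate the morphism
\[
M_{\nu_1}\ot M_{\nu_2}\ot M_{\nu_3}\to\bk,\qquad x\ot y\ot z\mapsto([x,y],z).
\]
The trilinear form $([x,y],z)$ on $\fg$ is alternating and $\sfS$ is symmetric, so this condition is unchanged when we permute $\beta_1,\beta_2,\beta_3$. We may therefore assume that $a=\ell(\nu_1)$, $b=\ell(\nu_2)$ and $c=\ell(\nu_3)$ satisfy
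\[
a\le b\le c\le\min\{4,p-1\}.
\]
The bracket $M_{\nu_1}\ot M_{\nu_2}\to M_{-\nu_3}$ is a map of $S$-modules $V(a)\ot V(b)\to V(c)$. It is non-zero by Proposition \ref{prop:strings}(a), applied to $\alpha=\beta_1$, and hence surjective. If $a+b\le p+1$, it splits by Lemma \ref{lem:CG}. Then it also splits in $\Rep(\balp_p)$, and its image under $\sfS$ is an epimorphism.

It remains to see that $a+b>p+1$ is impossible. This inequality forces $p=5$, $b=c=4$ and $a\in\{3,4\}$. Let $\delta$ be the first root over $\nu_1$ and $\varepsilon$ the last root over $\nu_2$, so that $(\delta,\alpha_i)=1-a$ and $(\varepsilon,\alpha_i)=3$. By Proposition \ref{prop:strings}(b), $\delta+\varepsilon$ is a root. Along its $\alpha_i$-string, $(-,\alpha_i)$ takes the values $-3,-1,1,3$, which are distinct and non-zero modulo $5$. As $(\delta+\varepsilon,\alpha_i)=4-a$, we get that $a=3$ and that $\delta+\varepsilon$ is interior. The roots $\delta+\alpha_i$ and $\varepsilon-\alpha_i$ are interior too, so $q$ equals $2$ on all three by Lemma \ref{lem:length}(b). Hence
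\[
q(\delta+\varepsilon)=2,\qquad q(\delta)=4,\qquad q(\varepsilon)=6,
\]
which contradicts Lemma \ref{lem:length}(d).
\end{proof}

To state the theorem we need the following terminology from \cite{APS}.

\begin{notation}\label{not:main}
Let $\nabla_+^\sfS=\nabla^\sfS\cap\bN_0^{\theta-1}$.
\begin{itemize}[leftmargin=*]
\item $\D_{+,\min}$ consists of the first roots of the $\alpha_i$-strings over $\nabla^\sfS_+$. Such a root is \emph{$i$-good} if it equals $\beta_1+\beta_2$ for some roots with $\pi(\beta_1),\pi(\beta_2)\in\nabla_+^\sfS$.
\item $\ov\bI=\{j\in\bI:\pi(\alpha_j)\in\nabla^\sfS\}$. For $j\in\ov\bI$, set $\ov{e_j}=\og_{\pi(\alpha_j)}$ and $\ov{f_j}=\og_{-\pi(\alpha_j)}$.
\item $\ov S=\sfS(S)$, and $\ov{h_j}=\sfS\big(\bk(2h_j-\xi_i(h_j)h_i)\big)$ for $1\le j\le\dim\fh$, $j\ne i$.
\item $\D^\sfS=\nabla^\sfS-\{n\nu:n\geq2,\ \nu\in\nabla^\sfS\}$ is the reduced set of roots of $\og$.
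\item $\ov\D$ consists of the primitive vectors $\mu/\gcd(\mu)$, for $\mu\in\pi(\D)-\{0\}$. This is the reduced root system of the \emph{parabolic restriction} orthogonal to $\alpha_i$, see \cite[3.3]{CL}.
\end{itemize}
\end{notation}

\begin{theorem}\label{thm:main}
Assume that $\dim\fg(A)<\infty$ and $a_{ii}=2$, and let $\og=\sfS(\fg(A),e_i)$.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item We have $\og=\og_+\oplus\og_0\oplus\og_-$, where
\[
\og_\pm=\bigoplus_{\nu\in\nabla_+^\sfS}\og_{\pm\nu},\qquad \og_0=\ov S\oplus\bigoplus_{j\neq i}\ov{h_j}.
\]
For each $\nu\in\nabla^\sfS$, the component $\og_\nu\simeq\ttL_{\ell(\nu)}$ is simple.
\item The components $\og_\nu$ make $\og$ a $\bZ^{\theta-1}$-graded Lie algebra in $\Verp$.
\item There is a non-degenerate invariant symmetric form $\ttB$ on $\og$ that vanishes on $\og_\mu\ot\og_\nu$ whenever $\mu+\nu\neq0$.
\item If every non-simple root in $\D_{+,\min}$ is $i$-good, then $\og$ is generated by $\og_0$ and the $\ov{e_j},\ov{f_j}$, $j\in\ov\bI$. This hypothesis always holds when $p\geq5$.
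\item We have $\D^\sfS=\{\nu\in\ov\D:\ell(\nu)<p\}$. In particular, $\D^\sfS=\ov\D$ when $p\geq5$. When $p=3$, this equality holds if and only if no $\nu\in\ov\D$ has $\ell(\nu)=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vectors $2h_j-\xi_i(h_j)h_i$, $j\ne i$, form a basis of $\ker\xi_i$. The form of Lemma \ref{lem:form} is invariant under $\ad e_i$, so it is a morphism in $\Rep(\balp_p)$. Thus (i), (ii) and (iii) follow from Lemmas \ref{lem:form} and \ref{lem:blocks} by applying $\sfS$, as explained in \S\ref{subsec:functor}.

\smallbreak
(iv) We show that $\og_{\pm\nu}$ lie in the subalgebra generated by the $\ov{e_j},\ov{f_j}$, by induction on the height of $\nu\in\nabla^\sfS_+$. Let $\beta\in\D_{+,\min}$ lie over $\nu$. If $\beta$ is simple, then $\og_{\pm\nu}$ are among the generators. Otherwise $\beta=\beta_1+\beta_2$, where $\pi(\beta_1),\pi(\beta_2)\in\nabla_+^\sfS$ have smaller height than $\nu$. We conclude by applying Proposition \ref{prop:bracket} to $\beta_1,\beta_2$ and to $-\beta_1,-\beta_2$.

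Since the $e_j$ generate $\fn_+$, any non-simple $\beta\in\D_{+,\min}$ is a sum of two positive roots. Neither of them is $\alpha_i$, because $\beta-\alpha_i\notin\D$. If $p\geq5$, their $\alpha_i$-strings have length at most $4<p$, so $\beta$ is $i$-good.

\smallbreak
(v) Let $\mu\in\pi(\D)-\{0\}$. By Lemma \ref{lem:base}(b), there is a base containing $\alpha_i$ and a root $\gamma$ such that $\mu=n\nu$, where $\nu=\pi(\gamma)$ and $n\in\bN$. A base is a $\bZ$-basis, so $\nu$ is primitive; it is the element of $\ov\D$ attached to $\mu$. Thus $\ov\D$ is the set of primitive vectors in $\pi(\D)$.

If $n\geq2$, then $\ell(\nu)$ is even by Proposition \ref{prop:strings}(c), so $\ell(\nu)\neq p$. Hence $\nu\in\nabla^\sfS$ and $\mu\notin\D^\sfS$. Thus $\D^\sfS$ is the set of primitive vectors in $\nabla^\sfS$, which is the stated formula. The last two assertions follow from $\ell(\nu)\le\min\{4,p\}$.
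\end{proof}

\begin{remark}
A simple root is never a sum of two positive roots. The hypothesis of (iv) therefore exempts the simple roots, as does the proof in \cite{APS}.

That paper also works with $\fg'=[\fg,\fg]$, which equals $\fg$ when $A$ is invertible. Passing to $\fg'$ only removes the summands $\ov{h_j}$ with $j>\theta$, so (i), (ii), (iv) and (v) hold for $\sfS(\fg',e_i)$ as well. For singular $A$, part (iii) concerns $\fg$ itself, since the center of $\fg'$ is orthogonal to $\fg'$.
\end{remark}

In \cite{APS}, part (v) asserts that $\D^\sfS=\ov\D$ whenever the roots in $\D_{+,\min}$ are $i$-good. We finish by showing that this fails in characteristic $3$.

\begin{example}\label{ex:counter}
Let $p=3$ and $i=1$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Let $\fg$ be of type $B_2$, with $\alpha_1$ short. The positive roots other than $\alpha_1$ form a single $\alpha_1$-string, of length $3$. So $\D_{+,\min}=\emptyset$ and the goodness hypothesis holds vacuously. However $\D^\sfS=\emptyset$, while $\ov\D=\{\pm1\}$.
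\item Let $\fg=\mathfrak{sp}_6$, with $\alpha_3$ long. The positive $\alpha_1$-strings start at $\alpha_2$, $\alpha_3$, $\alpha_2+\alpha_3$ and $2\alpha_2+\alpha_3$, and have lengths $2$, $1$, $2$ and $3$. The only non-simple root in $\D_{+,\min}$ is $\alpha_2+\alpha_3$, which is $1$-good. However $\pi(2\alpha_2+\alpha_3)=(2,1)$ belongs to $\ov\D$ and not to $\D^\sfS$.
\end{enumerate}
\end{example}

\end{document}
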